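\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}

\title{Gromov's minimal curvature problem for Lagrangian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an immersed Lagrangian torus in the unit ball of $\C^n$ has a normal curvature at least $\sqrt n$, the value for the Clifford torus. This settles the Lagrangian case of a problem of Gromov in every dimension. The bound holds for all closed aspherical manifolds.
\end{abstract}

\maketitle

\section{Introduction}

For an immersion $\iota$ of a closed manifold into Euclidean space, let $\kappa(\iota)$ be its largest normal curvature, that is, the maximum of $|\II(v,v)|$ over unit tangent vectors $v$. The Clifford torus, a product of $n$ circles of radius $1/\sqrt n$, lies in the closed unit ball of $\R^{2n}$ and has $\kappa=\sqrt n$. Gromov \cite[\S1]{G22} raised the problem of deciding whether an immersed $n$-torus in this ball can have smaller curvature. We show that a Lagrangian one cannot.

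\begin{theorem}\label{main}
Let $\iota:L\to\C^n$ be a Lagrangian immersion of a closed aspherical manifold, for instance a torus, with image in the closed unit ball. Then $\kappa(\iota)\ge\sqrt n$.
\end{theorem}

The proof works for a larger class of manifolds. We call a closed connected $n$-manifold \emph{admissible} if it has a connected oriented finite cover $L$ such that the universal cover of $L$ is spin and $[L]$ has non-zero image in $H_n(B\pi_1(L);\R)$. Closed aspherical manifolds, orientable or not, are admissible. So is the connected sum of a torus with a closed spin manifold.

Theorem \ref{main} comes from two opposite estimates on the area of \emph{holomorphic half-planes}. By this we mean smooth maps $v$ from $\HH=\{\operatorname{Im}w\ge0\}$ to $\C^n$, holomorphic in the interior, such that $v|_\R=\iota\circ y$ for a smooth path $y:\R\to L$. Nothing is required at infinity, so discs with one corner at a double point are included.

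\begin{theorem}\label{upper}
Let $\iota=(\iota_1,\dots,\iota_n):L\to\C^n$ be a Lagrangian immersion of an admissible manifold. Suppose that every non-constant holomorphic half-plane has area at least $a>0$. Then for all integers $d_1,\dots,d_n\ge0$,
$$a\sum_j d_j\le\pi\max_L\sum_j d_j|\iota_j|^2.$$
\end{theorem}

\begin{theorem}\label{lower}
For any Lagrangian immersion $\iota$ of a closed manifold into $\C^n$, every non-constant holomorphic half-plane has area at least $\pi/\kappa(\iota)^2$.
\end{theorem}

The same two estimates give sharp bounds in three other settings.

\begin{corollary}\label{cor}
Let $L$ be a closed aspherical manifold of dimension $n\ge2$.
\begin{enumerate}
\item A Lagrangian immersion of $L$ into the ellipsoid $\{\sum q_j|z_j|^2\le1\}$, $q_j>0$, has $\kappa^2\ge\sum q_j$.
\item A Lagrangian immersion of $L$ into $\C^n$ with image in $S^{2n-1}$ has focal radius at most $\arcsin(1/\sqrt n)$ in the sphere.
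\item A Lagrangian immersion of $L$ into $\C P^n$, with holomorphic sectional curvature $4$, has $\kappa\ge(n-1)/\sqrt n$.
\end{enumerate}
Equality holds for a product of equal circles in (1), and for the Clifford torus in (2) and (3).
\end{corollary}

Part (2) is the Lagrangian case of the inequality that Gromov conjectured for $n$-tori in $S^{2n-1}$ \cite{G18}, and that Ge \cite{Ge} proved for $n=2$. We make no claim about non-Lagrangian immersions, and we do not classify the cases of equality.

For arbitrary immersed $n$-tori in a unit ball, Petrunin \cite{Pet} proved that $\kappa\ge\sqrt{3n/(n+2)}$. By examples of Gromov this is optimal in balls of large dimension. For $n=2$, the bound $\sqrt2$ in $\R^4$ is attributed to Petrunin in \cite{G22}. To our knowledge, no lower bound tending to infinity with $n$ was known in $\R^{2n}$, even for Lagrangian tori. Some topological hypothesis is needed for such a bound: the Lagrangian immersion $(\theta,p)\mapsto e^{i\theta}p$ of $S^1\times S^{n-1}$ has $\kappa=\sqrt2$ for every $n\ge2$ (see \S\ref{proofs}).

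Theorem \ref{upper} has predecessors for \emph{embedded} Lagrangians. Following work of Viterbo \cite{Vit}, Cieliebak and Mohnke \cite{CM} showed that an embedded Lagrangian torus in the unit ball bounds a disc of positive symplectic area at most $\pi/n$. Faisal and Li \cite{FL} recently obtained holomorphic discs, with sharp bounds in convex and concave toric domains, for embedded oriented spin aspherical Lagrangians. Their result implies Theorem \ref{upper} for that class. The proofs in \cite{CM} and \cite{FL} use neck stretching and chain level string topology respectively. Immersions are of a different nature. They satisfy the Gromov--Lees $h$-principle, an immersed torus may be exact, and holomorphic curves may break at double points into polygons of arbitrarily small area.

We avoid these polygons by never describing the broken curves. We use Gromov's space of solutions of an inhomogeneous Cauchy--Riemann equation \cite{G85}, with the circle action and Fourier truncation of Ekeland and Hofer \cite{EH}. Of a divergent sequence we remember only the points of the circle where area concentrates. This is a form of the barycenter method of \cite{BC,DM}, combined with the circle index of \cite{FR}. If half-planes are large, there are few concentration points, and this contradicts the localization formula at the constant loops. Theorem \ref{lower} adapts the theorem of Pestov and Ionin \cite{PI} on plane curves; see Alexander and Bishop \cite{AB} for Riemannian versions of the cut locus argument.

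Section \ref{loops} sets up the spaces of loops. Theorems \ref{upper} and \ref{main} and the corollary are proved in \S\ref{proofs}. The proof of Theorem \ref{lower} is independent of the rest and occupies \S\ref{area}.

\section{Spaces of loops}\label{loops}

\subsection{Definitions and conventions}\label{conv}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean product on $\C^n$ and $\mathbb D$ for the closed unit disc. We give $L$ the induced metric and identify its tangent spaces with their images. Since $\iota$ is Lagrangian, multiplication by $i$ takes tangent vectors to normal vectors, and
$$C(\xi,\eta,\zeta)=\langle\II(\xi,\eta),i\zeta\rangle$$
is a symmetric trilinear form. By a theorem of Banach \cite{Ban}, such a form attains its norm on the diagonal. Hence
\begin{equation}\label{cubic}
\kappa(\iota)=\max_{|v|=1}C(v,v,v).
\end{equation}
The same holds in $\C P^n$. On the Clifford torus in $\C^n$ we have $C(v,v,v)=\sqrt n\sum v_j^3$ in the standard orthonormal frame.

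Passing to a finite cover of $L$ changes neither the image, nor the curvature, nor the holomorphic half-planes. \textbf{In this section $L$ is connected and oriented, its universal cover is spin, and $[L]\ne0$ in $H_n(B\pi_1(L);\R)$.} We fix $a>0$ as in Theorem \ref{upper} and $d=(d_1,\dots,d_n)\neq0$, and set
$$|d|=\sum_jd_j,\qquad E=\pi\max_L\sum_jd_j|\iota_j|^2.$$

We use two standard facts about holomorphic maps on a half-disc whose values on the diameter have the form $\iota\circ y$, with $y$ a continuous path in $L$ \cite[Theorems B.4.1 and B.4.2]{MS}.
\begin{itemize}
\item[(R1)] Such a map of class $W^{1,p}$, $p>2$, is smooth up to the diameter.
\item[(R2)] A sequence of such maps with uniformly bounded first derivatives has a subsequence that converges with all derivatives on smaller half-discs, together with the paths $y$.
\end{itemize}
These statements are local and are usually given for embeddings. They apply here because the paths are continuous, and equi-Lipschitz in (R2), so that locally they stay in an open set on which $\iota$ is an embedding.

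\subsection{Loops with a pole of bounded order}

For a loop $x:\R/2\pi\mathbb Z\to L$ of class $W^{2,2}$, write
$$\iota(x(\theta))=\sum_{k\in\mathbb Z}c_k(x)e^{ik\theta},\qquad c_k=(c_k^1,\dots,c_k^n)\in\C^n.$$
We associate with $x$ a holomorphic map and a measure on $\mathbb D$:
$$h_x(z)=\sum_{k\ge0}c_kz^k,\qquad\mu_x=|h_x'|^2\,dA.$$
The total mass of $\mu_x$ is $\pi\sum_{k>0}k|c_k|^2$. The circle acts on loops by translation of $\theta$. Then $c_k$ has weight $k$, and $x\mapsto\mu_x$ is equivariant for the corresponding action on measures by rotation. Let
$$\mathcal X=\{x\text{ smooth and contractible in }L\mid c_k^j(x)=0\text{ whenever }k<-d_j\}.$$

\begin{proposition}\label{mass}
For $x\in\mathcal X$, the mass of $\mu_x$ is at most $E$.
\end{proposition}

\begin{proof}
The Liouville form pulls back to a closed form on $L$, so its integral $\pi\sum_kk|c_k|^2$ over $x$ vanishes. By Parseval's identity,
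$$\pi\sum_{k>0}k|c_k|^2=\pi\sum_{k<0}|k||c_k|^2\le\pi\sum_jd_j\sum_k|c_k^j|^2\le E.\qedhere$$
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{compact}
Let $x_\nu\in\mathcal X$ and suppose that $\mu_{x_\nu}$ converges weakly to a measure $\mu$. If $\mu(\{\zeta\})<a$ for every $\zeta\in\partial\mathbb D$, then a subsequence of $x_\nu$ converges in $C^\infty$ to an element of $\mathcal X$.
\end{proposition}

\begin{proof}
Put $h_\nu=h_{x_\nu}$ and $f_\nu(z)=\sum_kc_k(x_\nu)z^k$. The map $f_\nu$ is holomorphic away from $0$ and has boundary values $\iota\circ x_\nu$. The difference $f_\nu-h_\nu$ has at most $\max d_j$ terms, with coefficients bounded by $\max|\iota|$. Therefore
\begin{equation}\label{diff}
|f_\nu'-h_\nu'|\le K\quad\text{on }\{1/2\le|z|\le1\},
\end{equation}
with $K$ independent of $\nu$. Let $R_\nu=\max_{\mathbb D}|h_\nu'|$. If a subsequence of $R_\nu$ is bounded, we conclude by applying (R2) to $f_\nu$ along the circle.

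Assume that $R_\nu\to\infty$. The maximum is attained at a point $\zeta_\nu\in\partial\mathbb D$, and we may assume that $\zeta_\nu\to\zeta$. Set
$$v_\nu(w)=f_\nu\bigl(\zeta_\nu e^{iw/R_\nu}\bigr),\qquad w\in\HH.$$
By \eqref{diff}, we have $|v_\nu'|\le1+o(1)$ on compact sets and $|v_\nu'(0)|\to1$. By (R2), a subsequence converges on compact sets to a non-constant holomorphic half-plane $v$.

Let $Q\subset\HH$ be compact. For large $\nu$, the map $w\mapsto\zeta_\nu e^{iw/R_\nu}$ is injective on $Q$, and its image $Q_\nu$ shrinks to $\zeta$. By \eqref{diff} and Proposition \ref{mass},
$$\int_Q|v_\nu'|^2=\int_{Q_\nu}|f_\nu'|^2=\mu_{x_\nu}(Q_\nu)+o(1).$$
Thus $\int_Q|v'|^2\le\mu(U)$ for every closed neighbourhood $U$ of $\zeta$. It follows that the area of $v$ is at most $\mu(\{\zeta\})<a$, a contradiction.
\end{proof}

\subsection{Recording the concentration points}

Fix $E'>0$ and an integer $m\ge0$ with $E'<(m+1)a$. Let $\mathcal P$ be the space of non-negative measures on $\mathbb D$ of mass at most $E'$, with the weak topology. It is compact. Its topology is defined by the rotation invariant bounded Lipschitz distance. For $\mu\in\mathcal P$, consider the divisor
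$$\Delta(\mu)=\sum_{\zeta\in\partial\mathbb D}n_\zeta[\zeta],\qquad n_\zeta=\lfloor\mu(\{\zeta\})/a\rfloor.$$
Its degree is at most $m$.

\begin{proposition}\label{mapF}
There is a continuous equivariant map $F:\mathcal P\to\C^m$, where the circle acts on $\C^m$ with non-zero weights, such that $F(\mu)\ne0$ whenever $\Delta(\mu)\ne0$.
\end{proposition}

\begin{proof}
Let $Y_k=\{\deg\Delta\ge k\}$, so that $Y_{m+1}=\emptyset$. Suppose that $\mu_\nu\to\mu$ and that all the $\Delta(\mu_\nu)$ have degree $k$. A subsequence of these divisors converges to a divisor $\Delta'$ of degree $k$. As measures, $\mu_\nu\ge a\Delta(\mu_\nu)$. Hence $\mu\ge a\Delta'$, and so $\Delta(\mu)\ge\Delta'$. This shows that each $Y_k$ is closed and that $\Delta$ is continuous on $Y_k\setminus Y_{k+1}$.

For $1\le k\le m$, define $F_k$ on $Y_k$ by
$$F_k(\mu)=\operatorname{dist}(\mu,Y_{k+1})\prod_\zeta\zeta^{n_\zeta},$$
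where the distance to the empty set is taken to be $1$. This function is continuous, and it vanishes exactly on $Y_{k+1}$. Rotating $\mu$ by an angle $\tau$ multiplies it by $e^{ik\tau}$. Extend $F_k$ continuously to $\mathcal P$ by Tietze's theorem, and average the extension so that it has the same equivariance. Averaging does not change its values on $Y_k$. The map $F=(F_1,\dots,F_m)$ has no zero on $Y_1$.
\end{proof}

\subsection{A finite dimensional manifold of loops}

For $D\ge1$, let $V_D$ be the representation $(\C^n)^D$ in which the $k$-th summand has weight $-k$. We regard $(c_{-1},\dots,c_{-D})$ as an equivariant map to $V_D$.

\begin{proposition}\label{manifold}
Let $Z\subset\mathcal X$ be compact in the $C^\infty$ topology and contain the constant loops. Let $E'>E$. For large $D$ there is an invariant set $M$ of smooth contractible loops, all satisfying $c_k=0$ for $k<-D$ and $\mu_x(\mathbb D)<E'$, with the following properties.
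\begin{enumerate}
\item $M$ is a smooth manifold with a smooth circle action, the functions $c_k$ and $x\mapsto\mu_x$ are continuous on it, and $Z\cap M$ is compact.
\item The fixed set is the manifold $L$ of all constant loops, and its normal bundle is equivariantly isomorphic to $L\times V_D$.
\item $M$ is orientable.
\item Some class in $H^n_{S^1}(M;\R)$ restricts to a non-zero class in $H^n(L;\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathcal L$ be the Hilbert manifold of contractible $W^{2,2}$ loops in $L$. For $D\geq0$, let $\Pi_D$ be the projection of $W^{2,2}(S^1,\C^n)$ onto the subspace $\mathcal E_D$ spanned by the Fourier modes $k<-D$. Consider the smooth equivariant map
$$\Phi_D:\mathcal L\to\mathcal E_D,\qquad\Phi_D(x)=\Pi_D(\iota\circ x).$$
Its zeros are smooth loops, by (R1) applied to $\sum c_kz^k$.

Let $x$ be smooth. An orthonormal frame of $x^*TL$ is a loop $U$ of unitary matrices, and in this frame $d\Phi_0(x)$ is the operator $\eta\mapsto\Pi_0(U\eta)$ on $\R^n$-valued functions. The commutator of $\Pi_0$ with multiplication by a smooth function is compact. So, up to a compact operator, $d\Phi_0(x)$ is the composition of two Fredholm operators. The first is $\eta\mapsto\Pi_0\eta$, which is onto with kernel $\R^n$. The second is $\Pi_0U$ on $\mathcal E_0$, which has the parametrix $\Pi_0U^{-1}$. Thus $d\Phi_0(x)$ is Fredholm, and so is every $d\Phi_D(x)$.

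The image of $d\Phi_0(x)$ is closed and of finite codimension, and trigonometric polynomials are dense in $\mathcal E_0$. Hence $d\Phi_D(x)$ is onto for large $D$. Surjectivity is an open condition on $x$ and persists when $D$ increases, so one value $D\ge\max d_j$ works for all $x\in Z$.

The zeros $x$ of $\Phi_D$ at which $d\Phi_D$ is onto and $\mu_x(\mathbb D)<E'$ form an invariant finite dimensional submanifold of $\mathcal L$. It contains $Z$, by Proposition \ref{mass}. Let $M$ be the component containing the constant loops. Then $Z\cap M$ is compact. The circle acts on $M$ continuously and by diffeomorphisms, hence smoothly \cite[Chapter V]{MZ}.

(2) The fixed loops are the constant ones. The tangent space of $M$ at a constant loop $q$ consists of the maps $S^1\to T_qL$ with no modes $k<-D$. Their Fourier coefficients lie in $T_qL\otimes\C=\C^n$, and the mode $k$ is conjugate to the mode $-k$ with respect to $T_qL$. These maps are therefore the real trigonometric polynomials of degree at most $D$. The derivative of $(c_{-1},\dots,c_{-D})$ identifies their quotient by the constants with $V_D$.

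(3) Let $\bar\partial_x$ be the Cauchy--Riemann operator on maps $\xi:\mathbb D\to\C^n$ with $\xi(e^{i\theta})\in T_{x(\theta)}L$. Let $P$ be the complex vector space of $\C^n$-valued polynomials in $\bar z$ of degree less than $D$. Harmonic extension identifies $T_xM$ with $\{\xi\mid\bar\partial_x\xi\in P\}$. Moreover $\bar\partial_x$ is onto modulo $P$: solve $\bar\partial\xi=g$ with no boundary condition, and then correct the boundary values using the surjectivity of $d\Phi_D(x)$. Hence the determinant line bundle of $TM$ is isomorphic to that of the family $\bar\partial_x$.

A loop in $M$ defines a map $T:S^1\times S^1\to L$. When $L$ is oriented, the first Stiefel--Whitney class of the determinant line of $\bar\partial_x$ takes the value $\langle w_2(TL),[T]\rangle$ on this loop \cite[Theorem 1.1]{Geo}. One of the circle factors of $T$ is contractible in $L$. Cutting along it and gluing in two copies of a spanning disc shows that $[T]$ is a spherical class. Since the universal cover of $L$ is spin, $w_2(TL)$ vanishes on such classes.

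(4) The lifts of the loops $x\in M$ to the universal cover of $L$ are closed. They form a principal $\pi_1(L)$-bundle over $M$, on which the circle acts by translation of $\theta$, commuting with the deck transformations. We obtain a principal $\pi_1(L)$-bundle over the Borel construction $M\times_{S^1}ES^1$. Its restriction to $L$ is the universal cover. By assumption, some class in $H^n(B\pi_1(L);\R)$ is non-zero on $[L]$. Its pull-back by the classifying map of our bundle is the required class.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{local}
Let $M$ be an oriented manifold with a smooth circle action. Suppose that the fixed set is a closed connected $n$-manifold $L$ with equivariant normal bundle $L\times V$, for a complex representation $V$. Suppose also that some $\alpha\in H^n_{S^1}(M;\R)$ is non-zero in $H^n(L;\R)$. Let $W$ be a complex representation with no zero weight. If there is a continuous equivariant map $s:M\to W$ with compact zero set, then $\dim_\C W\ge\dim_\C V$.
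\end{proposition}

\begin{proof}
The map $s$ vanishes on $L$. Choose a compact invariant domain $M_0\subset M$ with smooth boundary whose interior contains $s^{-1}(0)$. By approximating and averaging, we may assume that $s$ is smooth on $M_0$ and has no zero on $\partial M_0$.

We work in the Cartan model, with generator $u$ of degree two \cite[Chapter 7]{BGV}. Represent $\alpha$ by an equivariantly closed form on $M_0$. Let $\tau$ be an equivariant Thom form on $W$, supported in a ball that misses $s(\partial M_0)$. Then $\beta=\alpha\wedge s^*\tau$ is equivariantly closed and vanishes near $\partial M_0$. Extend it by zero to the double of $M_0$. The localization formula on this closed manifold (\cite{AtB}, \cite[Theorem 7.13]{BGV}) gives
$$\int_{M_0}\beta=\int_L\alpha\,\frac{e(W)}{e(V)}=c\,u^{\dim_\C W-\dim_\C V}\int_L\alpha.$$
Here $e$ denotes the equivariant Euler class, and $c$ is a non-zero multiple of the product of the weights of $W$ divided by that of the weights of $V$. The left side is a polynomial in $u$. Since $c\int_L\alpha\ne0$, the exponent is non-negative.
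\end{proof}

\section{Proof of Theorems \ref{upper} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $d\ne0$ and that $L$ is as in \S\ref{conv}. Suppose that $E<a|d|$. Choose $E'$ with $E<E'<a|d|$, put $m=|d|-1$, and let $F:\mathcal P\to\C^m$ be given by Proposition \ref{mapF}. By Proposition \ref{mass}, $\mu_x\in\mathcal P$ for all $x\in\mathcal X$. Define
$$Z=\{x\in\mathcal X\mid F(\mu_x)=0\}.$$
Equivariance gives $F(0)=0$, so $Z$ contains the constant loops.

We claim that $Z$ is compact in the $C^\infty$ topology. Given $x_\nu\in Z$, pass to a subsequence such that $\mu_{x_\nu}\to\mu$ in $\mathcal P$. Then $F(\mu)=0$, so $\Delta(\mu)=0$. This means that every point of $\partial\mathbb D$ has $\mu$-mass less than $a$. By Proposition \ref{compact}, a further subsequence converges in $\mathcal X$, and its limit lies in $Z$.

Now take $D\ge\max d_j$ and $M$ as in Proposition \ref{manifold}. Consider the continuous equivariant map
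$$s(x)=\Bigl(\bigl(c^j_{-k}(x)\bigr)_{1\le j\le n,\ d_j<k\le D},\ F(\mu_x)\Bigr).$$
Its zero set in $M$ is $Z\cap M$, which is compact. Its target $W$ has no zero weight, and
$$\dim_\C W=(nD-|d|)+m=nD-1<nD=\dim_\C V_D.$$
This contradicts Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower}, we may take $a=\pi/\kappa(\iota)^2$ in Theorem \ref{upper}. For every admissible $L$ we obtain
\begin{equation}\label{general}
\sum_jd_j\le\kappa(\iota)^2\max_L\sum_jd_j|\iota_j|^2.
\end{equation}
It remains to choose $d=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By homogeneity and continuity, \eqref{general} holds for all real $d_j\ge0$. Take $d_j=q_j$. The product of circles of radius $(\sum q_j)^{-1/2}$ gives equality.

(2) If $\varrho$ is the focal radius in the sphere, the largest normal curvature in the sphere is $\cot\varrho$. Hence $\kappa^2=1+\cot^2\varrho=1/\sin^2\varrho$, and Theorem \ref{main} applies.

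(3) Let $\widehat L$ be the pull-back of the Hopf fibration to $L$. It is closed and aspherical, and it comes with a Lagrangian immersion into $\C^{n+1}$ with image in the unit sphere. Let $C$ and $C_0$ be the cubic forms of $\widehat L$ and $L$. At a point $z$, the unit vector $e=iz$ is tangent to $\widehat L$. Its derivative in a direction $\xi$ is $i\xi$, so $C(e,\xi,\eta)=\langle\xi,\eta\rangle$. On horizontal vectors $C$ agrees with $C_0$, because the Hopf fibration is a Riemannian submersion which is complex linear on horizontal spaces. Write a unit tangent vector as $v=te+sy$, where $y$ is a horizontal unit vector, $s\ge0$ and $t^2+s^2=1$. Then
\begin{equation}\label{hopf}
C(v,v,v)=t^3+3ts^2+s^3C_0(y,y,y).
\end{equation}

Put $k_n=(n-1)/\sqrt n$. On the Clifford torus in $\C^{n+1}$, the horizontal vector $y=(n,-1,\dots,-1)/\sqrt{n(n+1)}$ has $C_0(y,y,y)=k_n$. Since that torus has curvature $\sqrt{n+1}$, we get
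\begin{equation}\label{trig}
t^3+3ts^2+k_ns^3\le\sqrt{n+1}
\end{equation}
for all $(t,s)$ as above. Equality holds at $t=1/\sqrt{n+1}$. By \eqref{hopf} and \eqref{cubic}, this shows that the Clifford torus in $\C P^n$ has curvature exactly $k_n$.

Suppose that $L$ has curvature less than $k_n$. Then \eqref{hopf} and \eqref{trig} give $C(v,v,v)<\sqrt{n+1}$ when $s>0$. When $s=0$, we have $C(v,v,v)\le1$. By compactness and \eqref{cubic}, the curvature of $\widehat L$ is less than $\sqrt{n+1}$, contrary to Theorem \ref{main}.
\end{proof}

The example $S^1\times S^{n-1}$ of the introduction covers the Hopf lift of $\R P^{n-1}$, for which $C_0=0$. By \eqref{hopf}, its curvature is $\max_{|t|\le1}t(3-2t^2)=\sqrt2$.

\section{Area estimates}\label{area}

We first treat complete metrics on $\HH$, and then reduce Theorem \ref{lower} to that case. The sign of the geodesic curvature is chosen so that the boundary of a Euclidean disc has positive curvature. For a metric $\rho^2|dw|^2$ on $\HH$, the boundary curvature is $\rho^{-2}\partial_{\mathbf n}\rho$, where $\mathbf n$ is the outward Euclidean unit normal. The Gauss curvature $K$ is non-positive exactly when $\log\rho$ is subharmonic.

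\begin{proposition}\label{inradius}
Consider a smooth complete metric on $\HH$ with $K\le0$ and boundary curvature at most $k$, where $k>0$. Then the supremum $r$ of the distance to the boundary is at least $1/k$.
\end{proposition}

\begin{proof}
Assume that $r<1/k$. A \emph{segment} will mean a shortest path from a point to the boundary $\R$, and its end on $\R$ is a \emph{foot} of that point. Every point of a segment other than its initial point has a unique foot. For $p\in\R$, let $\gamma_p$ be the inward normal geodesic. Let $\tau(p)\in(0,r]$ be the last time at which $\gamma_p$ realizes the distance to $\R$.

The normal Jacobi field of the family $\gamma_p$ satisfies $j''=-Kj$, $j(0)=1$ and $j'(0)\ge-k$. Hence $j(t)\ge1-kt>0$ for $t\le\tau(p)$. So $(p,t)\mapsto\gamma_p(t)$ is injective near each pair $(p,t)$ with $0\le t\le\tau(p)$.

It follows that the cut point $c(p)=\gamma_p(\tau(p))$ has a foot other than $p$. Indeed, for small $\delta>0$ we can write $\gamma_p(\tau(p)+\delta)=\gamma_q(t)$, where $t<\tau(p)+\delta$ is the distance of this point to $\R$. As $\delta\to0$, we have $t\to\tau(p)$, and by completeness a subsequence of the points $q$ converges to a foot of $c(p)$. Local injectivity shows that this foot is not $p$.

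Call an interval $[p,q]\subset\R$, $p<q$, a \emph{chord} if $p$ and $q$ are feet of one point. We have just seen that chords exist. Among the chords contained in a given one, lengths are bounded away from zero by local injectivity, and limits of chords are chords by completeness. So there is a chord $[p,q]$ containing no shorter chord. Let $c$ be a point with feet $p$ and $q$, and let $\Gamma$ be the union of the two segments. They meet only at $c$, so $\Gamma$ and $[p,q]$ bound a closed disc $\Omega\subset\HH$.

Take $p'\in(p,q)$. For $t<\tau(p')$, the only foot of $\gamma_{p'}(t)$ is $p'$, whereas every point of $\Gamma$ has $p$ or $q$ as a foot. Thus $\gamma_{p'}$ does not meet $\Gamma$ before time $\tau(p')$, and $c'=c(p')$ lies in $\Omega$.

We claim that $c'$ has a foot $q'\in[p,q]$ different from $p'$. This is clear if $c'\in\Gamma$. Otherwise, follow a segment from $c'$ to a foot $q'\ne p'$. If it avoids $\Gamma$, it stays in $\Omega$ and $q'\in[p,q]$. If it meets $\Gamma$, the meeting point has $q'$ as its only foot, so $q'\in\{p,q\}$. The interval between $p'$ and $q'$ is then a shorter chord inside $[p,q]$, a contradiction.
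\end{proof}

\begin{proposition}\label{conformal}
Let $\rho$ be smooth and positive on $\HH$, with $\log\rho$ subharmonic. If some interior point is at distance at least $r$ from the boundary in the metric $\rho^2|dw|^2$, then the area of this metric is at least $\pi r^2$.
\end{proposition}

\begin{proof}
Map the open half-plane conformally onto the open unit disc, sending the given point to $0$. Let $\sigma^2|dz|^2$ be the resulting metric, and let $b(t)^2$ be the mean of $\sigma^2$ on $\{|z|=t\}$. Since $\sigma^2$ is subharmonic, $b$ is non-decreasing. Every radius but one ends at a point corresponding to $\R$, and so has length at least $r$. Averaging over the radii and using the Cauchy--Schwarz inequality, we get $r\le\int_0^1b\,dt$. Chebyshev's inequality for the non-decreasing functions $2t$ and $b^2$ now shows that the area is
$$\pi\int_0^12t\,b^2\,dt\ \ge\ \pi\int_0^1b^2\,dt\ \ge\ \pi r^2.\qedhere$$
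\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $v$ be a non-constant holomorphic half-plane with $v|_\R=\iota\circ y$. Put $\rho=|v'|$ and $\kappa=\kappa(\iota)$. The function $\log\rho$ is subharmonic. Along $\R$ we have $\partial_{\mathbf n}v'=-iv''$, and $iv'$ is normal to $L$. Therefore
\begin{equation}\label{bdry}
\tfrac12\partial_{\mathbf n}(\rho^2)=\langle v'',iv'\rangle=C(y',y',y')\le\kappa\rho^3.
\end{equation}
The metric $\rho^2|dw|^2$ may have zeros and may be incomplete. We correct both defects by adding a small cusp metric.

Since $v$ is not constant, $v'$ does not vanish identically on $\R$. Choose a compact interval $I\subset\R$ on which $\rho>0$, and a smooth function $\chi\ge0$ supported in $I$ with integral $1$. Set
$$g(w)=g_0+\int_\R\log|w-s|\,\chi(s)\,ds,\qquad\rho_*=\frac{e^{-g}}{g},$$
where the constant $g_0$ is large enough that $g\ge1$ on $\HH$. The function $g$ is smooth on $\HH$ and harmonic in the interior. It satisfies $\partial_{\mathbf n}g=0$ on $\R\setminus I$, and $g=\log|w|+O(1)$ at infinity. Consequently:
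\begin{itemize}
\item $\log\rho_*$ is subharmonic, its Laplacian being $|\nabla g|^2/g^2$;
\item $\partial_{\mathbf n}\rho_*=0$ on $\R\setminus I$;
\item $\rho_*$ is comparable to $1/(|w|\log|w|)$ at infinity, so $\rho_*^2|dw|^2$ is complete and has finite area $A_*$.
\end{itemize}

For $\epsilon>0$, put $\rho_\epsilon^2=\rho^2+\epsilon^2\rho_*^2$. This defines a smooth complete metric on $\HH$. It has $K\le0$, because a sum of functions with subharmonic logarithms has a subharmonic logarithm. By \eqref{bdry}, and since $\rho$ is bounded away from zero on $I$,
$$\tfrac12\partial_{\mathbf n}(\rho_\epsilon^2)\le\kappa\rho^3+\tfrac12\epsilon^2\partial_{\mathbf n}(\rho_*^2)\le(\kappa+B\epsilon^2)\rho_\epsilon^3$$
on $\R$, with $B\ge0$ independent of $\epsilon$. So the boundary curvature is at most $\kappa+B\epsilon^2$. Propositions \ref{inradius} and \ref{conformal} give
$$\int_\HH|v'|^2+\epsilon^2A_*\ge\frac{\pi}{(\kappa+B\epsilon^2)^2}.$$
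Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
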